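\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Rewriting systems for free products]
{Complete rewriting systems for free products and their finite index subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a free product of two nontrivial groups admits a finite complete
rewriting system if and only if each factor does so after taking a free
product with a free group of finite rank. It follows that the finite index
problem of Pride and Wang has a positive answer for every group that is
virtually a nontrivial free product, and in particular for every torsion-free
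group with infinitely many ends. The one-ended case remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite complete rewriting system (FCRS) for a group provides a set of normal
forms, together with finitely many local rules that lead to the normal form in
whatever order they are applied. The class of groups admitting an FCRS is
closed under free products and, by a theorem of Groves and Smith~\cite{gs},
under finite extensions. Two long-standing problems ask whether these
operations can be undone: does the property pass to subgroups of finite index,
and does it pass to free factors? Both are discussed by Pride and
Wang~\cite{pw} and are recorded as open by Gray and Linton~\cite{gl}. In this
paper we solve the finite index problem for free products, and we characterize
the free products that admit an FCRS in terms of their factors.

The known results miss the conclusion by a free group. Pride and Wang~\cite{pw}
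show that if $H$ has index $n$ in a group with an FCRS, then $H*F_{n-1}$ admits
an FCRS, where $F_k$ is the free group of rank $k$. Following~\cite{gl}, a
group $G$ {\em stably} admits an FCRS if $G*F_k$ admits one for some
$k\ge 0$. Our main result is that the extra free group can be dispensed with as
soon as the group is itself a free product.

\smallskip

\noindent{\bf Theorem~\ref{thm:main}.} {\em Let $A$ and $B$ be nontrivial
groups. Then $A*B$ admits an FCRS if and only if $A$ and $B$ both stably admit
an FCRS.}

\smallskip

Gray and Linton~\cite{gl} lower the rank of the free group by passing to
subgroups of finite index, a method which depends on a supply of finite
quotients. In Theorem~\ref{thm:main} the group $A*B$ need not have a nontrivial
finite quotient or an infinite cyclic free factor, and neither factor is assumed
to admit an FCRS. In Section~\ref{sec:appl} we deduce the following.

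\smallskip

\noindent{\bf Corollary~\ref{cor:index}.} {\em Suppose that $G$ admits an FCRS
and is virtually a nontrivial free product. Then every subgroup of finite index
in $G$ admits an FCRS.}

\smallskip

\noindent{\bf Corollary~\ref{cor:ends}.} {\em Let $H$ be a finite index
subgroup, or a free factor, of a group with an FCRS. If $H$ is virtually
torsion-free or residually finite, and $H$ is not one-ended, then $H$ admits an
FCRS.}

\smallskip

Thus for torsion-free groups both problems are reduced to the one-ended case.
We do not resolve that case, nor the case of groups with infinitely many ends
that are not virtually free products.

The proofs use the following description of rewriting in terms of paths.

\begin{definition}\label{def:ps}
Let $G$ act freely on a nonempty set $V$ with finitely many orbits. A {\em path
system} on $V$ assigns to each pair $x,y\in V$, equivariantly, a finite sequence
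$\gamma(x,y)$ in $V$ from $x$ to $y$, called a {\em normal path}, in such a way
that $\gamma(x,x)=(x)$ and
\begin{itemize}
\item[(P1)] every subpath of a normal path is normal.
\end{itemize}
The normal paths of length one are the {\em edges}. A {\em straightening} of an
edge path replaces a subpath that is not normal by the normal path with the same
ends. The path system is {\em complete} if in addition:
\begin{itemize}
\item[(P2)] There are finitely many orbits of edges.
\item[(P3)] There is a constant $k$ such that an edge path is normal whenever
all of its subpaths of length at most $k$ are normal.
\item[(P4)] There is no infinite sequence of straightenings.
\end{itemize}
\end{definition}

A complete path system is in essence an FCRS for a groupoid with one object for
each orbit, and an FCRS for $G$ is the case of a single orbit. In
Section~\ref{sec:ps} we show that complete path systems pass to finite index
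subgroups and to free factors. The first of these facts is the covering
construction behind the theorem of Pride and Wang, and the second is an analogue
of the corresponding fact for rational cross-sections (see~\cite{bodart}).

The difficulty is to return to a single orbit. In~\cite{pw} and~\cite{gl} each
additional orbit is paid for with a free generator. In Section~\ref{sec:constr}
we record the orbit of a point instead by a short segment of the Bass--Serre
tree, which we call a spur. It is not hard to obtain normal forms in this way.
Termination is more delicate, because the word being rewritten may itself run
along a spur. When it does, rewriting in one coset of a factor perturbs the
rewriting in another, and we have no control over how the systems for $A$ and
$B$ respond. We arrange the construction so that these perturbations can never
feed back to their source.

\section{Notation}\label{sec:notation}

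An {\em FCRS} for a group $G$ consists of a finite set $X$, a monoid epimorphism
$X^*\to G$, and a finite set of rules $u\to v$, where $u,v\in X^*$ have the same
image in $G$. It is required that there be no infinite sequence of rewritings
$wuw'\to wvw'$, and that each element of $G$ be represented by exactly one
{\em irreducible} word, that is, one to which no rule applies.

Finite groups and $\Z$ admit an FCRS, and the union of systems for two groups is
a system for their free product. The only other fact about rewriting that we
quote is the following.

\begin{theorem}[Groves and Smith~\cite{gs}]\label{thm:gs}
If a subgroup of finite index in $G$ admits an FCRS, then so does $G$.
\end{theorem}

A {\em path} in a set is a finite nonempty sequence $(z_0,\dots,z_n)$. Its
{\em length} is $n$, and a {\em subpath} consists of consecutive entries. Given a
path system, an {\em edge path} is a path whose subpaths of length one are all
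edges.

For vertices $t,t'$ of a tree, $[t,t']$ denotes the geodesic between them. An
edge of the tree has two {\em sides}, and it {\em separates} $t$ from $t'$ if it
lies in $[t,t']$. See~\cite{serre} for the theory of groups acting on trees.

\section{Path systems for subgroups}\label{sec:ps}

\begin{proposition}\label{prop:ps}
A group with an FCRS has a complete path system. If $G$ has a complete path
system, then so do
\begin{enumerate}
\item every subgroup of finite index in $G$, and
\item every vertex stabilizer for an action of $G$ on a tree with finite edge
stabilizers. In particular this applies to every free factor of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given an FCRS for $G$, take $V=G$, and let $\gamma(g,h)$ be the path from $g$
that spells the irreducible word for $g^{-1}h$. Edge paths correspond to words in
the irreducible letters, and normal paths to irreducible words. Properties
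(P1)--(P3) follow. Property (P4) holds because a straightening is effected by a
nonempty sequence of rewritings.

Now let $\gamma$ be a complete path system for $G$ on $V$. For (1), the same
system serves for the subgroup.

For (2), let $A$ be the stabilizer of a vertex $o$ of the tree $T$. Choose an
equivariant map $\tau$ from $V$ to the vertices of $T$, sending a set of orbit
representatives to $o$. Call an edge $(x,y)$ {\em central} if
$o\in[\tau x,\tau y]$. Let $V'$ consist of $\tau^{-1}(o)$ and the ends of all
central edges. There are finitely many $G$-orbits of pairs consisting of an edge
$(x,y)$ and a vertex of $[\tau x,\tau y]$. Hence $A$ has finitely many orbits of
central edges, and so finitely many orbits on $V'$.

For $x,y\in V'$ obtain $\gamma'(x,y)$ from $\gamma(x,y)$ by deleting the entries
outside $V'$. This is a path system for $A$. If $(x,y)$ is an edge of $\gamma'$
but not of $\gamma$, then $\gamma(x,y)$ has no central edge, and so $\tau x$ and
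$\tau y$ lie in the same component of $T\setminus\{o\}$. The stabilizer in $A$ of
such a component is finite, so only finitely many points of $V'$ map into it.
Thus each point of $V'$ starts only finitely many edges of $\gamma'$, and (P2)
holds.

Expand an edge path for $\gamma'$ by replacing each edge $(x,y)$ with
$\gamma(x,y)$. The path is normal for $\gamma'$ if and only if its expansion is
normal for $\gamma$. Therefore (P3) and (P4) are inherited from $\gamma$.
\end{proof}

\begin{lemma}\label{lem:order}
An infinite group with a complete path system has an element of infinite order.
\end{lemma}

\begin{proof}
By (P2) there are arbitrarily long normal paths, and only finitely many orbits of
edge paths of length $k$. So there are a normal path $(z_0,\dots,z_n)$, indices
$i<j\le n-k$, and a group element $g$ with $z_{j+l}=gz_{i+l}$ for $0\le l\le k$.
By (P3), the concatenation of the translates of $(z_i,\dots,z_j)$ by
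$1,g,\dots,g^{N-1}$ is normal for every $N\ge1$. A normal path of positive length
is not closed, and so $g^N\ne 1$.
\end{proof}

\section{Constructing a rewriting system for a free product}\label{sec:constr}

The goal of this section is the following.

\begin{theorem}\label{thm:core}
If $A$ and $B$ are infinite groups with complete path systems, then $G=A*B$
admits an FCRS whose left hand sides all have length two.
\end{theorem}

Let the given path systems be on the sets $V_A$ and $V_B$. Let $T$ be the
Bass--Serre tree of $G$. Its vertices are the cosets $gA$ (of {\em type $A$}) and
$gB$ (of {\em type $B$}), and each $g\in G$ is an edge joining $gA$ to $gB$. Put
$$V:=(G\times_A V_A)\sqcup(G\times_B V_B).$$
Then $G$ acts freely on $V$ with finitely many orbits, and there is a natural
equivariant map $\tau$ from $V$ to the vertices of $T$. The fibers of $\tau$ are
called {\em pieces}. Each piece is a translate of $V_A$ or $V_B$ and carries the
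translated path system. We say that an edge of $T$ separates two points of $V$ if
it separates their images.

Fix $o_A\in V_A$ and $o_B\in V_B$. The {\em ports} of the edge $g$ of $T$ are the
points $go_A$ and $go_B$. Let $W$ be the orbit $Go_A$.

\subsection{Spurs and tunnels}\label{subsec:spurs}

A {\em spur} is a geodesic $(t_0,\dots,t_L)$ in $T$, together with a {\em root}
in $\tau^{-1}(t_0)$ and a {\em tip} in $W\cap\tau^{-1}(t_L)$.

\begin{lemma}\label{lem:spurs}
There is a $G$-invariant family of spurs, each of length $5$ or $6$, with the
following properties.
\begin{itemize}
\item[(S1)] Each point of $V$ is the root of exactly three spurs. They have
distinct first edges, and are numbered $1,2,3$ in a $G$-invariant way.
\item[(S2)] Distinct spurs with the same tip have distinct last edges.
\item[(S3)] Distinct spurs have no segment of length two in common, in either
direction.
\end{itemize}
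\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order} there are elements $a\in A$ and $b\in B$ of infinite
order. When a geodesic enters a vertex along the edge $g$ and leaves along the
edge $g'$, call $g^{-1}g'$ its {\em turn} at that vertex. Turns are
$G$-invariant, and reversing the geodesic inverts them.

For each $v$ in a set of orbit representatives for $V$, choose three distinct
edges at $\tau v$. Extend each to a geodesic of length $5$ or $6$ ending at a
vertex of type $A$, in such a way that all of the turns used are pairwise
distinct positive powers of $a$ or $b$. If such a geodesic has last edge $g$,
give it the tip $ga^no_A$, using a different $n$ for each geodesic. Now take all
translates.

A turn, read in either direction, determines which of the chosen spurs is being
translated and the position along it. The position of the tip relative to the
last edge also determines the chosen spur. Since $G$ acts freely on $V$ and on
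the edges of $T$, properties (S1)--(S3) follow.
\end{proof}

From now on ``spur'' means a member of this family. A {\em bridge} is a pair
consisting of the two ports of an edge of $T$. The {\em tunnel} of a spur
$(t_0,\dots,t_L)$ is the pair consisting of its root and the port of its second
edge that lies over $t_2$. Bridges and tunnels, taken in either order, are called
{\em links}. A bridge crosses one edge of $T$, and a tunnel crosses two.

Two edges of $T$ form a {\em special pair} if they are the first two edges of a
spur. By (S3) that spur is unique. An interior vertex of a geodesic is
{\em special} for the geodesic if the two edges of the geodesic at that vertex
form a special pair. The vertex is {\em skipped} if it is special and either
\begin{itemize}
\item it has type $B$, or
\item it has type $A$ and neither of its neighbors on the geodesic is special.
\end{itemize}
No two consecutive vertices are skipped. We record two further observations.
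\begin{itemize}
\item[(O1)] If $t$ and $t'$ are unskipped vertices of a geodesic, then the
skipped vertices of $[t,t']$ are exactly the skipped vertices of the whole
geodesic that lie in $[t,t']$.
\item[(O2)] If a geodesic begins with the vertices $t_0,t_1,t_2,t_3$ of a spur,
then $t_1$ is skipped.
\end{itemize}
For (O1), note that if $t$ or $t'$ has type $B$, then it is special for neither
geodesic. For (O2), the vertex $t_0$ is an end, and $t_2$ is not special by (S3).

Define a path $\gamma(x,y)$ for $x,y\in V$ as follows. It visits in order the
pieces over the unskipped vertices of $[\tau x,\tau y]$. It passes from one of
these to the next by the bridge if they are adjacent, and otherwise by the tunnel
of the special pair between them. Inside each piece it follows the normal path of
that piece. By (O1), $\gamma$ is a path system. Its edges are the edges of the
pieces and the links, so (P2) holds.

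These edges make $V$ into a connected, locally finite graph. Let $d$ be its path
metric, ignoring directions, and let $D(x,\rho)$ be the closed ball of radius
$\rho$ about $x$. For an edge $e$ of $T$, let $\Lambda(e)$ be the finite set of
ends of links that cross $e$. Since balls are connected,
\begin{equation}\label{eq:ball}
\text{if $e$ separates two points of $D(x,\rho)$, then $\Lambda(e)$ meets
$D(x,\rho)$.}
\end{equation}
Choose an integer $c\ge1$ that bounds the distance from the root to the tip of
every spur, the diameter of every $\Lambda(e)$, and the diameter of
$\Lambda(e)\cup\Lambda(f)$ for every special pair $e,f$. Then choose an integer
$M$, at least as large as the constants in (P3) for $A$ and $B$, such that
\begin{equation}\label{eq:M}
d(x,y)\le 10c \quad\text{implies that $\gamma(x,y)$ has length at most $M-2$.}
\end{equation}

\begin{lemma}\label{lem:local}
An edge path in $V$ is normal if all of its subpaths of length at most $M$ are
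normal.
\end{lemma}

\begin{proof}
Let $\pi$ be such a path. Each maximal subpath of $\pi$ inside a piece is normal,
by the choice of $M$. Consider such a subpath lying between two links, and call
the subpath together with the two links a {\em corner}. If the edges of $T$ by
which the corner enters and leaves the piece are equal or form a special pair,
then by~\eqref{eq:M} the corner has length at most $M$, and so it is normal. Since
a normal path crosses no edge of $T$ twice, the two edges are never equal. Thus
$\pi$ follows a geodesic of $T$.

Let $t$ be a special vertex of this geodesic. If $\pi$ visits the piece over $t$,
then the corner there is normal, so $t$ has type $A$ and has a special neighbor.
Hence $t$ is not skipped. In particular $\pi$ visits no special vertex of type
$B$. If instead $\pi$ passes $t$ by a tunnel, then it visits both neighbors of
$t$. When $t$ has type $A$, these neighbors are therefore not special. So in this
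case $t$ is skipped, whatever its type.

Since tunnels pass only special vertices, $\pi$ uses the links prescribed by
$\gamma$, and so it is normal.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\gamma(x,y)=(z_0,\dots,z_n)$ with $n\ge M$. If an edge $e$ of $T$ separates
two points of $D(x,2c)$, then all points within distance $2c$ of
$\{z_M,\dots,z_n\}$ lie on the same side of $e$. The same holds with $D(y,2c)$ and
$\{z_0,\dots,z_{n-M}\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ball} we have $\Lambda(e)\subseteq D(x,3c)$, and by~\eqref{eq:M} the
points $z_M,\dots,z_n$ lie outside $D(x,10c)$. The $2c$-neighborhood of these
points is therefore connected and disjoint from $\Lambda(e)$. The second
statement is proved in the same way.
\end{proof}

\subsection{Normal forms}\label{subsec:nf}

We now build a path system $\delta$ on the single orbit $W$. Let $p,r\in W$. By
(S2), there is at most one spur with tip $p$ whose last edge separates $p$ from
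$r$. Let $s(p,r)$ be the root of this spur if it exists, and let $s(p,r):=p$
otherwise. In both cases $d(p,s(p,r))\le c$.

Put $\delta(p,p):=(p)$. For $p\ne r$, write
$$x:=s(p,r),\qquad y:=s(r,p),\qquad \gamma(x,y)=(z_0,\dots,z_n),$$
and let $m:=\max\{1,\lfloor n/M\rfloor\}$. Put $v_0:=x$, $v_m:=y$, and
$v_j:=z_{jM}$ for $0<j<m$.

For $0<j<m$, let $S_j$ be the lowest numbered spur with root $v_j$ whose first
edge separates $v_j$ from neither $z_{(j-1)M}$ nor $z_{(j+1)M}$. Such a spur
exists by (S1). Let $p_j$ be the tip of $S_j$, put $p_0:=p$ and $p_m:=r$, and
define
$$\delta(p,r):=(p_0,p_1,\dots,p_m).$$
We keep this notation whenever $\delta(p,r)$ is under discussion.

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item For $0\le i<j\le m$ we have $s(p_i,p_j)=v_i$, $s(p_j,p_i)=v_j$, and
$\delta(p_i,p_j)=(p_i,\dots,p_j)$. Thus $\delta$ is a path system.
\item An edge path for $\delta$ is normal if all of its subpaths of length two
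are normal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $m\ge2$. Then consecutive points $v_j$ are at least $M$
steps apart along $\gamma(x,y)$. In particular $p_i\ne p_j$, by~\eqref{eq:M}.

Suppose that $i>0$. The first edge of $S_i$ separates $v_i$ from $p_i$. By
Lemma~\ref{lem:tail} applied to $\gamma(v_i,y)$, the point $p_j$ lies on the same
side of this edge as $z_{(i+1)M}$, which is the side of $v_i$. Hence the last edge
of $S_i$ separates $p_i$ from $p_j$, and $s(p_i,p_j)=v_i$.

Suppose that $i=0$. The last edge of any spur with tip $p$ separates two points of
$D(x,2c)$. By Lemma~\ref{lem:tail}, the points $p_j$ and $r$ lie on the same side
of it. So $s(p,p_j)=s(p,r)=v_0$.

The proof that $s(p_j,p_i)=v_j$ is symmetric. Now $\gamma(v_i,v_j)$ is a subpath of
$\gamma(x,y)$, of length at least $(j-i)M$ and less than $(j-i+1)M$. It contains
all of the points used to select $S_{i+1},\dots,S_{j-1}$, and the last assertion
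follows.

(2) Let $(q_0,\dots,q_l)$ be such a path, with $l\ge2$. By (1), for $0<j<l$ we have
$s(q_j,q_{j-1})=s(q_j,q_{j+1})$. Call this point $w_j$, and put $w_0:=s(q_0,q_1)$
and $w_l:=s(q_l,q_{l-1})$. Again by (1), for $0<j<l$ the path
$\gamma(w_{j-1},w_{j+1})$ reaches $w_j$ after exactly $M$ steps, and its length is
at least $2M$ and less than $3M$.

By Lemma~\ref{lem:local}, the concatenation of the paths $\gamma(w_{j-1},w_j)$ is
$\gamma(w_0,w_l)$. Lemma~\ref{lem:tail} now shows that $s(q_0,q_l)=w_0$ and
$s(q_l,q_0)=w_l$. The spur selected at $w_j$ is the same for $\delta(q_0,q_l)$ as
for $\delta(q_{j-1},q_{j+1})$. Hence $\delta(q_0,q_l)=(q_0,\dots,q_l)$.
\end{proof}

Let $X$ be the set of $g\in G$ such that $(o_A,go_A)$ is an edge of $\delta$. The
ends of such an edge are at distance at most $2M+2c$, so $X$ is finite. Words over
$X$ correspond to edge paths for $\delta$ starting at $o_A$, and each element of
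$G$ is represented by exactly one word whose path is normal.

For every word of length two whose path is not normal, introduce the rule that
replaces it by the normal word with the same value. By Lemma~\ref{lem:delta}, the
irreducible words are exactly the normal ones. To prove Theorem~\ref{thm:core}, it
remains to show that these rules terminate.

\subsection{Shadows}\label{subsec:shadow}

Call an edge path for $\delta$ a {\em chain}. An application of a rule is a
{\em move}, which replaces a subpath $(p,q,r)$ of a chain that is not normal by
$\delta(p,r)$.

We follow the individual entries of a chain through a sequence of moves. If
$p\ne r$, the move deletes $q$ and creates the entries $p_1,\dots,p_{m-1}$. It is
{\em productive} if $m\ge2$. If $p=r$, the move deletes $q$ and one of $p,r$ that
is not an end of the chain. (When both are ends, no further move is possible, and
we disregard this case.) The surviving entries on either side of the deleted ones
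are the {\em borders} of the move.

A chain is {\em marked} if each entry $p$ is given an {\em anchor} $a(p)\in V$ as
follows. An interior entry comes with a specified spur whose tip is $p$, and $a(p)$
is the root of that spur. For an end of the chain, $a(p)$ is either $p$ or the root
of a spur with tip $p$. A move takes marked chains to marked chains, where a
created entry $p_j$ receives the spur $S_j$ and the anchor $v_j$. The {\em shadow}
of a marked chain is the edge path in $V$ obtained by joining consecutive anchors
with the normal paths of $\gamma$.

A move that is not productive replaces the part of the shadow between the anchors
of its borders by a normal path. For a productive move, put
$$\alpha:=\gamma(x,y),\qquad \nu:=\gamma(a(p),a(r)),$$
and let $\beta$ be the part of the new shadow from $a(p)$ to $a(r)$. Thus $\beta$
passes through the points $v_1,\dots,v_{m-1}$ of $\alpha$.

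\begin{lemma}\label{lem:links}
In a productive move, $\beta$ and $\nu$ have the same links. Their parts in a given
piece coincide, unless the piece contains one of $v_1,\dots,v_{m-1}$ and the parts
of $\alpha$ and $\nu$ in that piece have different first points or different last
points.
\end{lemma}

\begin{proof}
Write $x'=a(p)$ and $y'=a(r)$, so that $d(x,x')\le 2c$ and $d(y,y')\le2c$. Call an
edge $e$ of $T$ {\em early} if $\Lambda(e)$ meets $D(x,4c)$, and {\em late} if
$\Lambda(e)$ meets $D(y,4c)$. By~\eqref{eq:ball}, an edge separating $x$ from $x'$
is early, and an edge separating $y$ from $y'$ is late. By~\eqref{eq:M}, no edge is
both early and late, and $\alpha$ crosses no early edge after $v_1$ and no late
edge before $v_{m-1}$.

Fix $j$ with $0<j<m$. We first show that $\tau v_j\in[\tau x',\tau y']$. Otherwise
some edge $e$ separates $v_j$ from both $x'$ and $y'$. It cannot separate $v_j$ from
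both $x$ and $y$, so by symmetry assume that $x$ is on the side of $v_j$. Then $e$
is early. It is therefore not late, so $y$ is on the side of $y'$. Hence $\alpha$
crosses $e$ after $v_j$, a contradiction.

An edge crossed by $\alpha$ between $v_1$ and $v_{m-1}$ is neither early nor late,
so $\nu$ crosses it in the same direction. Thus $\tau v_1,\dots,\tau v_{m-1}$ occur
in this order along $[\tau x',\tau y']$.

Next suppose that $t:=\tau v_j$ is skipped in $[\tau x',\tau y']$, and that this
geodesic enters $t$ along $e$ and leaves along $f$. Then $e,f$ is a special pair. If
$e$ separates $x$ from $x'$, then $\Lambda(e)$ meets $D(x,2c)$, and so $f$ is early.
Then $f$ is not late, so $\alpha$ crosses $f$ after $v_j$, which is impossible. The
same argument applies to $f$, $y$ and $y'$. Hence $[\tau x,\tau y]$ also enters $t$
along $e$ and leaves along $f$.

Since $\alpha$ does not skip $t$, some neighbor of $t$ is special for
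$[\tau x,\tau y]$ but not for $[\tau x',\tau y']$. By symmetry assume that it is the
neighbor across $e$, and let $e'$ be the edge along which $[\tau x,\tau y]$ enters
it. Then $e'$ separates $x$ from $x'$, and both $e',e$ and $e,f$ are special pairs.
So again $f$ is early and is crossed after $v_j$, a contradiction.

No $\tau v_j$ is skipped by $\nu$, so (O1) shows that $\beta$ and $\nu$ have the same
links. In a piece containing no $v_j$, both paths follow the normal path between the
same two points. Suppose that a piece does contain some $v_j$, and that the parts of
$\alpha$ and $\nu$ in it have the same ends. Then these parts are equal and contain
the relevant $v_j$ in order, so the part of $\beta$ equals them as well.
\end{proof}

In the exceptional case of Lemma~\ref{lem:links}, we say that the move {\em disturbs}
the piece {\em from the left} if the first points differ, and {\em from the right} if
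the last points differ. By (O1), a disturbance from the left requires $x\ne a(p)$, and
one from the right requires $y\ne a(r)$.

The {\em tree length} of an edge path in $V$ is the number of times it crosses an edge
of $T$.

\begin{lemma}\label{lem:stable}
Moves do not increase the tree length of the shadow. In any infinite sequence of moves
on marked chains, the list of links of the shadow is eventually constant. From then on,
before each move, the part of the shadow between the anchors of the borders follows a
geodesic of $T$.
\end{lemma}

\begin{proof}
To an edge path $\pi$ assign the triple $(\ell,-n_B,-n_A)$. Here $\ell$ is its tree
length, and $n_B$ and $n_A$ count its tunnels past vertices of type $B$ and type $A$.
We claim that the normal path with the same ends has a lexicographically smaller triple,
unless it has the same links as $\pi$.

The normal path has minimal $\ell$. If the values of $\ell$ agree, then $\pi$ follows the
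same geodesic. The normal path skips every special vertex of type $B$, so its $n_B$ is
at least as large. If the values of $n_B$ also agree, then $\pi$ visits no special vertex
of type $B$. Every vertex of type $A$ that $\pi$ passes by a tunnel is then skipped, and
the claim follows.

By Lemma~\ref{lem:links}, each move gives a subpath of the shadow the links of the normal
path with the same ends. The triple is additive and $n_A+n_B\le\ell$, so it can decrease
only finitely often.
\end{proof}

Call a move on $(p,q,r)$ {\em wide} if $d(p,r)>3c$. Every productive move is wide,
by~\eqref{eq:M}. We will use the following property and its mirror image.
\begin{itemize}
\item[(W)] In a wide move, the points $r$ and $a(r)$ and all newly created anchors lie on
the same side of the last edge of any spur with tip $p$.
\end{itemize}
Indeed, if such an edge $e$ separated $r$ from $a(r)$, then $\Lambda(e)$ would meet both
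$D(p,c)$ and $D(r,c)$, giving $d(p,r)\le3c$. For the new anchors, apply
Lemma~\ref{lem:tail} to $\alpha$.

A wide move is {\em irregular at $p$} if $s(p,r)\ne a(p)$, and {\em irregular at $r$} if
$s(r,p)\ne a(r)$. Thus a move that disturbs a piece from the left is irregular at $p$, and
one that disturbs a piece from the right is irregular at $r$.

\subsection{Termination}\label{subsec:term}

Assume, for a contradiction, that there is an infinite sequence of moves. The definitions
above treat left and right alike, apart from the spacing of the points $v_j$. The next
three lemmas use only that the spaces are at least $M$, so their mirror images hold as
well.

\begin{lemma}\label{lem:reduce}
There is an infinite sequence of moves on marked chains such that
\begin{enumerate}
\item the list of links of the shadow is constant,
\item no move is irregular at the first or last entry of the chain, and
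\item at each entry only finitely many moves are irregular.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from a shortest chain that admits an infinite sequence of moves. If one of its
interior entries were never deleted, then every move would take place on one side of that
entry, and a shorter chain would admit an infinite sequence. So eventually all interior
entries have been created by moves. Anchoring the two ends at themselves, we obtain an
infinite sequence on marked chains.

We claim that, in any such sequence, if an entry $p$ is never deleted, then $s(p,r)$
eventually takes the same value in all wide moves on triples $(p,q,r)$. Wait until the
links are constant, and let $e$ be the last edge of one of the finitely many spurs with
tip $p$. Suppose that $e$ separates $a(p)$ from the anchor of the right neighbor of $p$.
By the last statement of Lemma~\ref{lem:stable}, in the next move with left border $p$ it
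also separates $a(p)$ from the anchor of the right border. By (W) it then separates $a(p)$
from the anchor of the new right neighbor. Hence the side of $e$ that contains the anchor
of the right neighbor is eventually constant. After a wide move this is the side
containing $r$, by (W), and the claim follows.

The moves themselves do not depend on the marking. So after discarding finitely many
moves, we may use the claim and its mirror image to re-anchor the two ends so that (2)
holds. Among all infinite sequences on marked chains that satisfy (2), choose one for
which the eventual tree length $N$ of the shadow is least. Discard finitely many moves so
that (1) holds.

Suppose that (3) fails at an interior entry $p$. By symmetry, assume that infinitely many
moves on triples $(p,q,r)$ are irregular at $p$. Then $p$ is never deleted, and $s(p,r)$
has an eventual value $x\ne a(p)$. Let $w$ be the anchor of the right neighbor of $p$ just
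after one of these moves, late in the sequence. By (W), the point $w$ lies on the tip side
of the last edge of the spur of $p$. Writing $d_T$ for distance in $T$, we get
$$d_T(\tau a(p),\tau w)\ge 5+d_T(\tau p,\tau w).$$
On the other hand, either $x=p$, or $x$ is the root of a spur of length at most $6$ whose
last edge is the first edge of $[\tau p,\tau w]$. In both cases
$$d_T(\tau x,\tau w)\le 4+d_T(\tau p,\tau w).$$
Discard the entries to the left of $p$ and the moves among them, and re-anchor $p$ at $x$.
The result is an infinite sequence that satisfies (2) and has tree length less than $N$, a
contradiction.
\end{proof}

Fix a sequence as in Lemma~\ref{lem:reduce}. The links cut the shadow into finitely many
{\em stretches}. Each stretch is an edge path inside a piece, and its ends do not change
with time. Each entry is anchored in one stretch throughout its life. A move {\em disturbs
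a stretch} if it creates an anchor in that stretch and disturbs the corresponding piece.

By Lemma~\ref{lem:links}, a move that does not disturb a stretch either straightens it or
leaves it alone. Call a stretch {\em restless} if it is disturbed infinitely often. By (P4)
for $A$ and $B$, a stretch that is not restless is eventually left alone by every move, and
from then on the surviving anchors keep their positions along it.

Say that a stretch {\em opens to the right} if its last point is the root of a spur $S$, the
next link is the tunnel of $S$, and the shadow goes on to follow the whole of $S$ in $T$.
This condition depends only on the list of links.

\begin{lemma}\label{lem:source}
Suppose that a move on $(p,q,r)$ is irregular at $p$, and let $\Sigma$ be the stretch in
which $p$ is anchored. Then $\Sigma$ opens to the right, and every anchor created by the move
lies in a stretch to the right of $\Sigma$. Moreover, if a stretch is not restless, then only
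finitely many moves are irregular at entries anchored in it.
\end{lemma}

\begin{proof}
The entry $p$ is interior, so it has a spur $S$. Irregularity means that $r$ lies on the tip
side of the last edge of $S$. By (W), so do $a(r)$ and all of the new anchors. Hence
$\gamma(a(p),a(r))$ follows the whole of $S$, and by (O2) it begins with the tunnel of $S$.
This proves the first two assertions. It also shows that, just after the move, the edge of the
shadow following the position of $p$ crosses the first edge of $S$.

Compare this with the moment just after an entry $p_j$ is created. The shadow then leaves $v_j$
along $\gamma(v_j,w)$, where $w\neq v_j$ is the next anchor. By the choice of $S_j$ and
Lemma~\ref{lem:tail}, the point $w$ lies on the root side of the first edge of $S_j$. So the
edge of the shadow following the position of $p_j$ does not cross the first edge of $S_j$.

Consequently, once a stretch is left alone by every move, no move can be irregular at an entry
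that is subsequently created in it. (For irregularity at the right end of a move, use the mirror
image of this argument.) There are only finitely many other entries anchored in the stretch, and
Lemma~\ref{lem:reduce}(3) applies to each of them.
\end{proof}

The next lemma is the reason for introducing tunnels.

\begin{lemma}\label{lem:shield}
A stretch that opens to the right is never disturbed from the right.
\end{lemma}

\begin{proof}
Let $\Sigma$ open to the right along the spur $S=(t_0,\dots,t_L)$ with root $v$. Suppose that a
move on $(p,q,r)$ creates an anchor $v_j$ in $\Sigma$ and disturbs $\Sigma$ from the right. Then
the move is irregular at $r$. Let $S'$ be the spur of $r$.

Let $(u_0,\dots,u_l)$ be the geodesic from $t_0$ to $\tau a(r)$. The shadow follows it, and so
$u_i=t_i$ whenever both are defined. By the mirror image of the proof of Lemma~\ref{lem:source},
this geodesic ends with the reverse of $S'$. That is, there is an $h\ge0$ such that
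$S'=(u_l,u_{l-1},\dots,u_h)$ and $\tau r=u_h$. In particular $\nu$ continues past $\Sigma$, and
its last point over $t_0$ is $v$.

If $h\le L-2$, then $S$ and $S'$ run through $(u_h,u_{h+1},u_{h+2})$ in opposite directions,
contrary to (S3). Hence $h\ge L-1\ge4$. We show that the last point of $\alpha=\gamma(x,y)$ over
$t_0$ is also $v$, which is a contradiction.

\smallskip

\noindent{\em Case I: the geodesic $[t_0,\tau y]$ begins with $t_0,t_1,t_2,t_3$.}
By (O2), the subpath $\gamma(v_j,y)$ of $\alpha$ leaves the piece over $t_0$ by the tunnel of $S$,
which starts at $v$.

\smallskip

\noindent{\em Case II: it does not.}
Then $y\ne r$, so $y$ is the root of a spur $S''$ with tip $r$ whose last edge separates $r$ from
$p$. By (W) this edge also separates $r$ from $a(p)$, so it joins $u_{h-1}$ to $u_h$. The
intersection of $S''$ with $[u_0,u_h]$ is a segment $[u_i,u_h]$, and $[t_0,\tau y]$ begins with
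$[u_0,u_i]$. Since we are not in Case~I, we have $i\le2$. Then $S''$ and $S$ both contain
$(t_2,t_3,t_4)$, and (S3) gives $S''=S$. Thus $y=v$, and $\alpha$ ends at $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
We first show that no stretch is restless. Suppose that a stretch is disturbed from the left
infinitely often. Each of these moves is irregular at its left entry, and for infinitely many of
them that entry is anchored in the same stretch. By Lemma~\ref{lem:source}, this second stretch
is restless, opens to the right, and lies further to the left. Similarly, a stretch disturbed
from the right infinitely often has a restless stretch further to its right.

If there are restless stretches, then the rightmost one must be disturbed from the left
infinitely often. So some restless stretch opens to the right. Let $\Sigma$ be the leftmost such
stretch. By Lemma~\ref{lem:shield}, it is disturbed from the left infinitely often. This produces
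another such stretch further to the left, a contradiction.

After discarding finitely many moves, we may therefore assume that every move leaves the shadow
alone, and by Lemma~\ref{lem:source} that no move is irregular. Call the entries created from now
on {\em new}. When a new entry is created, its position along the shadow is at least $M$ steps
from the position of each neighbor. Later moves preserve this property. In particular the number
of entries is bounded.

Only finitely many entries are not new, so eventually the middle entry $q$ of every move on
$(p,q,r)$ is new. The shadow from $a(p)$ to $a(r)$ then has length at least $2M$, and it is normal
because the move leaves it alone. By~\eqref{eq:M} the move is wide. Since it is not irregular,
this part of the shadow equals $\gamma(s(p,r),s(r,p))$, and the move is productive. Hence the
number of entries no longer decreases, and eventually it is constant.

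From then on each move replaces $q$ by a single entry, positioned exactly $M$ steps after $p$.
This position is no later than that of $q$. The sum of the positions of all entries cannot
decrease forever, so some move replaces $q$ by an entry in the same position. The spur of a new
entry is determined by its anchor and by the points of the shadow $M$ steps before and after it.
So the replacement is the same point of $W$ as $q$. This says that $\delta(p,r)=(p,q,r)$, contrary
to the definition of a move.

Thus there is no infinite sequence of moves, and the rules of Section~\ref{subsec:nf} form an FCRS
for $G$.
\end{proof}

\section{Free factors and subgroups of finite index}\label{sec:appl}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be nontrivial groups. The following are equivalent:
\begin{enumerate}
\item $A*B$ admits an FCRS.
\item $A$ and $B$ stably admit an FCRS.
\item $A$ and $B$ have complete path systems.
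\end{enumerate}
\end{theorem}

\begin{proof}
{\em Each of (1) and (2) implies (3):}
In both cases each of $A$ and $B$ is a free factor of a group with an FCRS, so
Proposition~\ref{prop:ps} applies.

\smallskip

\noindent{\em (3) implies (1):}
If both groups are infinite, this is Theorem~\ref{thm:core}. If both are finite, then both admit an
FCRS, and hence so does $A*B$. Suppose that $A$ is infinite and $B$ is finite. The kernel of the
retraction $A*B\to B$ has finite index and is a free product of $|B|\ge2$ copies of $A$. By
Theorem~\ref{thm:core}, Proposition~\ref{prop:ps} and induction on the number of copies, the kernel
admits an FCRS. Now apply Theorem~\ref{thm:gs}.

\smallskip

\noindent{\em (3) implies (2):}
Apply the previous implication to $A*\Z$ and to $B*\Z$.
\end{proof}

In particular, the free group in the theorem of Pride and Wang can be replaced by $\Z$, or even by
the group of order two.

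\begin{corollary}\label{cor:sub}
Let $H$ be a finite index subgroup, or a free factor, of a group with an FCRS.
\begin{enumerate}
\item If $C$ is a nontrivial group with an FCRS, then $H*C$ admits an FCRS.
\item If $H$ is virtually a nontrivial free product, then $H$ admits an FCRS.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:ps}, $H$ has a complete path system. Part (1) is clear if $H$ is trivial,
and otherwise it follows from Theorem~\ref{thm:main}. For (2), let $A*B$ have finite index in $H$,
with $A$ and $B$ nontrivial. By Proposition~\ref{prop:ps}, the group $A*B$ and then its factors have
complete path systems. So $A*B$ admits an FCRS by Theorem~\ref{thm:main}, and $H$ does by
Theorem~\ref{thm:gs}.
\end{proof}

\begin{corollary}\label{cor:index}
Suppose that $G$ admits an FCRS and is virtually a nontrivial free product. Then every subgroup of
finite index in $G$ admits an FCRS.
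\end{corollary}

\begin{proof}
By the Kurosh subgroup theorem, such a subgroup is either virtually $\Z$ or virtually a nontrivial
free product. Apply Theorem~\ref{thm:gs} in the first case and Corollary~\ref{cor:sub} in the second.
\end{proof}

\begin{corollary}\label{cor:ends}
Let $H$ be a finite index subgroup, or a free factor, of a group with an FCRS. If $H$ is virtually
torsion-free or residually finite, and $H$ is not one-ended, then $H$ admits an FCRS.
\end{corollary}

\begin{proof}
The group $H$ is finitely generated. If it has zero or two ends, then it is finite or virtually $\Z$,
and so admits an FCRS. Otherwise it has infinitely many ends, and by Stallings'
theorem~\cite{stallings} it splits nontrivially over a finite subgroup $K$. Under either hypothesis,
some normal subgroup $H_0$ of finite index meets $K$ trivially. Then $H_0$ acts on the Bass--Serre tree
with trivial edge stabilizers and no fixed point. Since $H_0$ is not cyclic, it is a nontrivial free
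product, and Corollary~\ref{cor:sub} applies.
\end{proof}

\begin{remark}{\em
Gray and Linton~\cite{gl} prove that if $G$ splits as a finite graph of finitely generated free groups,
then $G*F_2$ admits an FCRS, and that $G*\Z$ admits one provided that $G$ has a proper subgroup of finite
index. Theorem~\ref{thm:main} removes this proviso. It also shows that the free product of any two
nontrivial groups of this kind admits an FCRS.}
\end{remark}

\begin{remark}{\em
By Theorem~\ref{thm:main}, the free factor problem for groups is equivalent to its special case in which
the complementary factor has order two. What is missing for a one-ended group is a substitute for the
edges of $T$, which allowed us to read off a spur and to keep the rewriting in different pieces apart.}
\end{remark}

\end{document}
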